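# Indistinguishability of Components and Level-Sets in Wilson Forests on Unimodular Random Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baccelli and Khezeli proved that coalescing Markov trajectories (CMTs) on a unimodular graph have indistinguishable components and, under a weak aperiodicity condition, indistinguishable level-sets. We strengthen both statements. For components, we remove the assumption that the kernel has no directed cycles: the result holds for the forest that Wilson's algorithm generates from any transient, balanced and weakly irreducible kernel, reversible or not. For level-sets of CMTs, we replace weak aperiodicity by a strictly weaker condition on signed lengths of cycles, and find the exact number of indistinguishability classes whenever some cycle has nonzero signed length. We also prove that the level-sets of the wired uniform spanning forest are indistinguishable on every unimodular transitive graph that is not two-ended, including $\mathbb Z^d$ for all $d\ge2$. Together with some counterexamples, these results answer two problems of Baccelli and Khezeli.

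**Mathematics Subject Classification (2020).** 60B99, 60J10, 37A20, 37A50.

**Keywords.** Indistinguishability, level-set, unimodular random graph, Wilson's algorithm, uniform spanning forest, loop-erased random walk.

## 1. Introduction

### 1.1. Indistinguishability

The pieces of a random partition are *indistinguishable* if no invariantly defined property holds for some of them and fails for others. Lyons and Schramm [LS] proved this for infinite percolation clusters. Hutchcroft and Nachmias [HN] proved it for the trees of the free and wired uniform spanning forests; see also Timár [Ti] for the free case. El Alami, Pete and Timár [EPT] treated several models with recurrent clusters.

Baccelli and Khezeli [BK] studied oriented forests, in which every vertex $x$ has one parent $F(x)$. Each component splits into generations, called **level-sets**: $x$ and $y$ lie in the same level-set if $F^n(x)=F^n(y)$ for some $n$. In their CMT model, the parents are sampled independently from a Markov kernel. Their main result [BK, Theorem 3.3] has two parts.

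- The components are indistinguishable if the kernel is cycle-free, balanced and weakly irreducible.
- The level-sets are indistinguishable if, moreover, the components are one-ended and the kernel is *weakly aperiodic*. This means that the differences of lengths of directed paths with common endpoints have greatest common divisor 1.

They ask whether weak aperiodicity can be relaxed [BK, Problem 11.5], and whether the wired uniform spanning forest (WUSF) has indistinguishable level-sets [BK, Problem 11.7].

### 1.2. Models of Interest

Let $[G,o]$ be an infinite unimodular random graph or discrete space, possibly marked. We assume that it is ergodic unless stated otherwise; the general case follows by ergodic decomposition. A **factor** is a measurable function of the rooted, or doubly-rooted, isomorphism class. Let $K$ be a factor Markov kernel on $G$, and call its Markov chain the **walk**. A step $(x,y)$ is **admissible** if $K(x,y)>0$. We use the following conditions.

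- **Transience.** The walk visits every vertex finitely often a.s.
- **Weak irreducibility.** The admissible steps, with directions ignored, connect $G$.
- **Balance.** There is a factor $b>0$ with $\mathbb E[b(o)]<\infty$ and $\sum_xb(x)K(x,y)=b(y)$ for all $y$.

For transient $K$, the **Wilson forest** is the output of Wilson's algorithm rooted at infinity (Section 2.2).

**Model A.** The kernel $K$ satisfies the three conditions, and $F$ is its Wilson forest.

**Model B (CMTs).** This is Model A when there is no admissible directed cycle and all components are one-ended a.s.

Without directed cycles, transience is automatic and no loop is ever erased. The Wilson forest is then exactly the CMT of [BK].

**Model C (WUSF).** Here $G$ is a connected simple graph with $\mathbb E[\deg(o)]<\infty$ that is transient or one-ended, and $K$ is the simple random walk. The trees of the WUSF are then one-ended a.s. [Hu, EH], and $F$ orients each tree towards its end.

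The transient case of Model C is an instance of Model A with $b=\deg$ [BLPS, Theorem 5.1]. In the recurrent case, $F$ is connected.

### 1.3. Main Results

#### 1.3.1. Components

**Theorem 1.1 (Components in Wilson Forests).**

1. *In Model A, the components are indistinguishable. Moreover, a.s., either $F$ is connected or all its components are one-ended.*
2. *Assume only that $K$ is transient and that its Wilson forest has one-ended components. Then the components are indistinguishable if and only if every bounded $K$-harmonic factor is a.s. constant on $G$.*

Part 1 contains the first half of [BK, Theorem 3.3] and the wired case of [HN]. It also covers kernels that are neither cycle-free nor reversible, such as all transient weakly irreducible random walks on finitely generated groups.

#### 1.3.2. Level-Sets of CMTs

Let $q$ be the number of atoms of the sigma-field of level-set-properties modulo null sets, with $q=\infty$ if this sigma-field is infinite. Thus $q$ counts the indistinguishability classes, and the level-sets are indistinguishable exactly when $q=1$.

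Consider closed routes that may cross admissible steps in either direction. The **signed length** of a route is its number of forward crossings minus its number of backward crossings. The signed lengths form a subgroup $p\mathbb Z$, where $p\ge0$ is deterministic. A **cyclic labelling of order $m$** is a factor $\phi:G\to\mathbb Z/m\mathbb Z$ with $\phi(y)=\phi(x)+1$ for every admissible step $(x,y)$.

**Theorem 1.2 (Level-Sets in CMTs).** *In Model B, if $p\ge1$, then $q$ divides $p$ and equals the largest order of a cyclic labelling. In particular, the level-sets are indistinguishable if $p=1$.*

Weak aperiodicity implies $p=1$, but the converse fails (Example 7.1). So the theorem strictly extends the second half of [BK, Theorem 3.3], and also the bound in [BK, Remark 5.12]. It answers Problem 11.5(i) of [BK] positively. The assumption $p\ge1$ cannot be dropped: Example 7.2 shows this and answers both questions in Problem 11.5(ii) negatively.

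#### 1.3.3. Level-Sets of the WUSF

**Theorem 1.3 (Level-Sets in the WUSF).** *Consider Model C.*

1. *If $F$ is disconnected with positive probability, then $q<\infty$.*
2. *Assume one of the following.*
   - *(a) $F$ is disconnected with positive probability and, a.s., deleting at most two vertices of $G$ never leaves a finite component.*
   - *(b) Without its marks, $G$ is a fixed 3-connected quasi-transitive graph.*

   *Then $q=2$ if $G$ has a factor proper 2-coloring, and $q=1$ otherwise.*

**Corollary 1.4 (Transitive Graphs).** *On every infinite unimodular transitive graph that is not two-ended, the level-sets of the WUSF are indistinguishable.*

A tail event of the ancestral line of $o$, taken up to rooted isomorphism, is a level-set-property. So, in the transient case, $q=1$ implies that the loop-erased random walk is tail trivial. Problem 11.7 of [BK] asks whether these two conclusions hold on every non-bipartite unimodular graph. They hold under (a) or (b), but both fail in general (Example 7.3).

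### 1.4. Introduction to the Approach

We keep the three-step scheme of [BK].

**Step 1** shows that the type of a level-set survives finite modifications of the forest. The averaging argument is that of [BK, Theorem 6.6].

**Step 2** reduces properties to the walk from the root. We condition on the ancestral lines of all distant vertices, an idea from [HN]. It replaces the independence and stochastic covering arguments of [BK].

**Step 3** shows that the types of successive level-sets form a periodic sequence, and is the main new part. When the walk has cut times, we compare bi-infinite paths that share a past or a future. This adapts the cross-ratio argument for mixing of geodesic flows [Ba] to the two-sided loop-erased walk [La]. For actions of groups, related results appear in [AaL, Bu, DL]. On quasi-transitive graphs, where cut times may not exist, we use local rerouting in the spirit of essential values of cocycles [Sc]. The rerouting lemma is close in spirit to [BV].

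### 1.5. Structure of the Paper

Section 2 collects definitions and basic properties. Sections 3, 4 and 5 carry out the three steps and prove Theorems 1.1 and 1.2. Section 6 treats the WUSF. Examples and problems are in Sections 7 and 8.

## 2. Definitions

### 2.1. Notation

We write $\mathbb P_G$ for probability given $G$. An event that holds a.s. at the root holds a.s. at all vertices [AL, Lemma 2.3]; we use this without comment.

A **forest** is a cycle-free map $f:G\to G$ whose **arrows** $(x,f(x))$ are admissible. The ancestral line of $x$ is $\operatorname{anc}(x)=(f^n(x))_{n\ge0}$, and $x$ is a descendant of each vertex on it. A **finite modification** of $f$ is a forest that differs from $f$ at finitely many vertices. **Rays** and **lines** are admissible self-avoiding sequences indexed by $\mathbb N$ and $\mathbb Z$ respectively. The shift is $\theta$, and chronological loop-erasure is $\mathrm{LE}$.

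A **component-property** (resp. **level-set-property**) is a measurable set $A$ of triples $[G,o;f]$ that is invariant under moving the root within its component (resp. level-set). We write $1_A(x;f)$ for its indicator at the root $x$.

**Theorem 2.1 (Classification, [BHK]).** *An equivariant random forest on a unimodular space is a.s. locally finite. Each component is either one-ended with all level-sets infinite, or two-ended with all level-sets finite.*

In a one-ended component, every vertex has finitely many descendants. Finite modifications preserve the property that all components are one-ended.

Under balance, the **backward walk** has kernel $K^*(y,x)=b(x)K(x,y)/b(y)$. The **two-sided walk** $(X_n)_{n\in\mathbb Z}$ joins independent backward and forward walks at $X_0=o$. Let $\widehat{\mathbb P}$ be its law biased by $b(o)$. The following lemma is standard; compare [AL, Section 4].

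**Lemma 2.2 (Stationarity and Ergodicity).** *Assume balance and weak irreducibility. Every bounded factor $h$ with $Kh\ge h$ is a.s. constant on $G$; this does not need ergodicity. The two-sided walk, seen from its current position, is stationary and ergodic under $\widehat{\mathbb P}$.*

*Proof.* By mass transport, $[G,X_0,X_1]$ and $[G,X_{-1},X_0]$ have the same $\widehat{\mathbb P}$-law, which gives stationarity. We may assume $h\ge0$. Then
$$\widehat{\mathbb E}\big[(h(X_1)-h(X_0))^2\big]=2\widehat{\mathbb E}[h(o)^2]-2\widehat{\mathbb E}[h(o)Kh(o)]\le0 .$$
So $h$ is constant along admissible steps, and hence on $G$.

The probability of a shift-invariant event of the forward walk is a bounded harmonic factor of the starting point. It is therefore constant, and Lévy's 0–1 law makes the event trivial. The two-sided walk is the natural extension of the forward one, so it is also ergodic. ∎

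### 2.2. Wilson's Algorithm and the Gibbs Property

Let $\Lambda\subseteq G$ be enumerated, and take independent walks $X^x$ from its vertices. For each $x$ in turn, run $X^x$ until it leaves $\Lambda$ or hits a vertex that already has an arrow; it runs forever if neither happens. Add the arrows of its loop-erasure. Let $W_\Lambda$ be the law of the result. The Wilson forest has law $W_G$.

For finite $S$ and $g:S\to G$, put $w(g)=\prod_{x\in S}K(x,g(x))$. Wilson's theorem [Wi] says the following. If $\Lambda$ is finite and the walk leaves it a.s., then $W_\Lambda(g)$ is proportional to $w(g)$ on the cycle-free maps $g:\Lambda\to G$, whatever the enumeration.

**Lemma 2.3 (Convergence).** *Let $K$ be transient, and let finite sets $\Lambda_n$ increase to $\Lambda$. Run the algorithm in $\Lambda_n$ and in $\Lambda$ with the same walks and ordering. Then a.s. each arrow agrees in the two outputs for all large $n$.*

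*Proof.* Use induction on the stages. If the set at which a walk is to be stopped converges pointwise, then the stopping time converges, possibly to infinity. The walk visits each vertex finitely often, so the arrows of its loop-erasure converge too. ∎

Hence $W_\Lambda$ never depends on the enumeration. In particular, the Wilson forest is equivariant, and $\operatorname{anc}(x)$ has the law of $\mathrm{LE}(X^x)$.

Write $f^g$ for $f$ overwritten by $g$ on $S$. We call a random forest **Gibbs** if, given its arrows outside any finite $S$, its restriction to $S$ has law proportional to $w$ among the maps that complete a forest. Equivalently, for admissible $g,g':S\to G$ and events $E$ depending on the arrows outside $S$,
$$w(g')\,\mathbb P_G[F|_S=g,\ F^{g'}\text{ is a forest},\ E]=w(g)\,\mathbb P_G[F|_S=g',\ F^{g}\text{ is a forest},\ E].\tag{2.1}$$

A Gibbs forest is **update-tolerant**: a $\mathbb P_G$-almost sure property holds a.s. for all finite modifications of $F$. This follows from (2.1), since there are countably many triples $(S,g,g')$.

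**Lemma 2.4.** *Wilson forests and the forests of Model C are Gibbs.*

*Proof.* Identity (2.1) holds under $W_\Lambda$ for finite $\Lambda\supseteq S$. We let $\Lambda\uparrow G$, with $E$ depending on finitely many arrows. Whether $F^g$ has a cycle depends only on where the ancestral lines of the vertices of $g(S)$ first meet $S$, if they do.

Suppose $K$ is transient. The probability that $\operatorname{anc}(y)$ visits $S$ after leaving the ball $B_R(o)$ is at most the same probability for $X^y$. This tends to zero as $R\to\infty$, uniformly in $\Lambda$. So the events in (2.1) are uniformly approximated by events depending on finitely many arrows, and the identity passes to the limit.

In the recurrent case of Model C, couple the unoriented wired trees so that they converge a.s. The descendants of $S$ in the limit form a finite set. Once the trees agree on all edges touching this set, they give the same descendants of $S$ and the same arrows on them. Again (2.1) passes to the limit. ∎

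**Lemma 2.5 (Conditioning on Distant Lines).** *Let $F$ be Gibbs with one-ended components, and let $U$ be empty or a single vertex. Let $\Lambda_n$ be the set of vertices that lie on no ancestral line starting in $U\cup(G\setminus B_n(o))$. Let $\mathcal F_n$ be generated by $\Lambda_n$ and the arrows outside it. Then the finite sets $\Lambda_n$ increase to $G\setminus\operatorname{anc}(U)$, and $F|_{\Lambda_n}$ has law $W_{\Lambda_n}$ given $\mathcal F_n$.*

*Proof.* The first claim holds because descendant sets are finite. The event $\{\Lambda_n=\Lambda\}$ depends only on the arrows outside $\Lambda$. On this event, none of those arrows enters $\Lambda$. So every cycle-free admissible map on $\Lambda$ completes a forest, and the Gibbs property gives the second claim. ∎

## 3. Step 1: Invariance Under Finite Modifications

In this section, $F$ is an equivariant Gibbs forest with one-ended components. Fix a level-set-property $A$. Its **type sequence** $a(x;f)=(a_k(x;f))_{k\in\mathbb Z}$ is defined as follows: $a_k(x;f)=1$ if some $z$ satisfies $1_A(z;f)=1$ and $f^m(z)=f^{m+k}(x)$ for all large $m$, and $a_k(x;f)=0$ otherwise.

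Thus $a_k$ is the type of the level-set $k$ generations above $x$. Each $a_k$ is the indicator of a level-set-property. Also, $a_0=1_A$ and $a_k(f(x);f)=a_{k+1}(x;f)$.

**Lemma 3.1 (Finite Modifications).** *For a.e. $G$, there is a $\mathbb P_G$-conull set $\Omega$ of forests, closed under finite modifications, with the following property. If $f\in\Omega$, $f'$ is a finite modification of $f$, and $f'^m(x')=f^{m+j}(x)$ for all large $m$, then*
$$a_k(x';f')=a_{k+j}(x;f)\qquad(k\in\mathbb Z).$$

*Proof.* Choose events $A_i$, each depending on $[G,o]$ and on the arrows in a bounded ball, with $\sum_i\mathbb P[A\Delta A_i]<\infty$. The finite sets $\Pi_n(x)=\{y:F^n(y)=F^n(x)\}$ form nested partitions and increase to the level-set of $x$.

By mass transport, averaging over $\Pi_n(o)$ is conditional expectation with respect to a decreasing sequence of sigma-fields. So these averages converge a.s. The limiting average of $1_{A\Delta A_i}$ has mean $\mathbb P[A\Delta A_i]$, and therefore tends to zero a.s. as $i\to\infty$. Since $1_A$ is constant on $\Pi_n(x)$, a.s. for all $x$,
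$$1_A(x;F)=\lim_i\lim_n\frac1{|\Pi_n(x)|}\sum_{y\in\Pi_n(x)}1_{A_i}(y;F).\tag{3.1}$$
The same argument applies to each $a_k$. By update-tolerance, these formulas and Theorem 2.1 hold on a conull set $\Omega$ closed under finite modifications.

Replacing $x$ and $x'$ by ancestors, we may assume that $x=x'$, $j=0$, and that $x$ has the same ancestral line in $f$ and $f'$. The two versions of $\Pi_n(x)$ differ only within the finite set of descendants of modified vertices. For fixed $i$, the values $1_{A_i}(y;f)$ and $1_{A_i}(y;f')$ differ for finitely many $y$. Since $|\Pi_n(x)|\to\infty$, formula (3.1) gives the same value for both forests. The same holds for every $a_k$. ∎

**Lemma 3.2 (Counting Classes).** *Suppose that all component-properties are trivial. Let $d\ge1$, and suppose that every level-set-property satisfies $a_0(o)=a_d(o)$ a.s. Then $q$ divides $d$. Moreover, the classes define a factor $\phi$ of $(G,F)$, with values in $\mathbb Z/q\mathbb Z$, such that $\phi(F(x))=\phi(x)+1$.*

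*Proof.* Put $TA=\{[G,F(o);F]\in A\}$. This map acts on level-set-properties modulo null sets, and $T^d$ is the identity. If $TA=A$, then $A$ is equivalent to the component-property "all sufficiently distant ancestors satisfy $A$", so it is trivial.

Consequently, for every non-null $A$, one of $o,F(o),\dots,F^{d-1}(o)$ satisfies $A$ a.s. So there are at most $d$ disjoint non-null level-set-properties. The map $T$ permutes the atoms transitively, and both claims follow. ∎

## 4. Step 2: Reduction to the Walk

### 4.1. Indistinguishability of Components

Ergodicity of the walk does not pass formally to its loop-erasure. For example, the erasures of $0,1,0,2,1,3,2,4,\dots$ and of its shift are $0,2,4,\dots$ and $1,3,5,\dots$, which never merge. We use instead the fact that erasing loops preserves the exit point from a finite set.

**Proposition 4.1 (One-Ended Case).** *Let $F$ be an equivariant Gibbs forest with one-ended components, where $[G,o]$ need not be ergodic. Assume that $K$ is transient and that bounded harmonic factors are constant on $G$, or that $F$ is the recurrent case of Model C. Then, for every component-property $A$, there is $c(G)\in\{0,1\}$ such that a.s. $1_A(x;F)=c(G)$ for all $x$.*

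*Proof.* Fix a typical $G$, and use Lemma 2.5 with $U=\emptyset$. First let $K$ be transient.

Take walks independent of $F$. Obtain $F_n$ from $F$ by resampling $\Lambda_n$ with Wilson's algorithm, starting from a given vertex $x$. Then $F_n$ has the law of $F$. Let $\tau_n$ be the exit time of $X^x$ from $\Lambda_n$. The ancestral line of $x$ in $F_n$ passes through $X^x_{\tau_n}$ and then follows $F$. By Lemma 3.1,
$$1_A(x;F_n)=1_A(X^x_{\tau_n};F)\quad\text{a.s.}\tag{4.1}$$

Let $h_n(x)$ be the conditional expectation of the right side given $F$, and put $h(x)=\mathbb E_G[1_A(x;F)]$. Then $h=\mathbb E_G[h_n]$, and $h_n=Kh_n$ on $\Lambda_n$. Hence
$$|h(x)-Kh(x)|\le\mathbb P_G[x\notin\Lambda_n]\to0 .$$
So the factor $h$ is harmonic, and equals a constant $c$ on $G$.

Now take $x=o$, and let $E$ depend on finitely many arrows. By Lemma 2.3, $1_E(F_n)$ converges a.s. to the indicator of an event $E_\infty$ determined by the walks alone. In particular, $\mathbb P_G[E_\infty]=\mathbb P_G[E]$. Choose an event $E'$, determined by the first $m$ steps of finitely many walks, with $\mathbb P_G[E'\Delta E_\infty]<\epsilon$. Since $\mathbb P_G[\tau_n\ge m]\to1$, the Markov property and independence give
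$$\lim_n\mathbb E_G[1_A(X^o_{\tau_n};F)1_{E'}]=\lim_n\mathbb E_G[h_n(X^o_m)1_{E'}]=c\,\mathbb P_G[E'].$$
Together with (4.1), this yields $|\mathbb P_G[A\cap E]-c\,\mathbb P_G[E]|\le2\epsilon$. As $\epsilon$ and $E$ are arbitrary, $1_A(o;F)=c$ a.s. Thus $c\in\{0,1\}$, and $h\equiv c$ gives the claim at every vertex.

In the recurrent case, $F$ is connected. By Lemma 3.1, $A$ is $\mathcal F_n$-measurable up to null sets. Given $\mathcal F_n$, the unoriented forest in $\Lambda_n$ is a wired uniform spanning tree, whose law converges to the WUSF. So $A$ is independent of the unoriented tree. That tree determines $F$, so $\mathbb P_G[A]\in\{0,1\}$. ∎

The next proof adapts that of [BK, Theorem 1.8] to kernels with cycles.

**Proposition 4.2 (Dichotomy).** *In Model A, a.s., either $F$ is connected or all its components are one-ended.*

*Proof.* Let $H$ be the set of $x$ such that all vertices reachable from $x$ by admissible paths, including $x$, lie in one two-ended component.

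We claim that $H$ contains the bi-infinite path of every two-ended component $C$. Otherwise, there is a self-avoiding admissible path $x_0,\dots,x_m$ from this bi-infinite path such that only $x_m$ lies outside $C$. Redirect $x_i$ to $x_{i+1}$ for $i<m$. This creates no cycle, since $\operatorname{anc}(x_m)$ is unchanged. The component of $x_m$ keeps all its arrows and gains an infinite backward path. It now has three ends, or two ends and an infinite level-set. By update-tolerance, this contradicts Theorem 2.1.

If $(x,y)$ is admissible, then $x\in H$ implies $y\in H$. So $h(x)=\mathbb P_G[x\in H]$ satisfies $Kh\ge h$, and is constant by Lemma 2.2. The events $\{x\in H\}$ and $\{y\in H\}$ therefore agree a.s. By weak irreducibility, $H$ is empty or equals $G$. In the first case, all components are one-ended. In the second, every admissible step stays within one component, so $F$ is connected. ∎

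*Proof of Theorem 1.1.* Consider the event that all components are one-ended. It is invariant under rerooting and under finite modifications. If it has positive probability, conditioning on it gives an equivariant Gibbs forest, to which Lemma 2.2 and Proposition 4.1 apply. Outside this event, $F$ is connected. This proves part 1.

Sufficiency in part 2 is Proposition 4.1. For necessity, let $h$ be a bounded harmonic factor. Since $\mathrm{LE}(X^x)$ is a subsequence of $X^x$, martingale convergence shows that $\lim_nh(F^n(x))$ exists a.s. and has $\mathbb P_G$-mean $h(x)$. This limit is constant on components. If the components are indistinguishable, it does not depend on $x$, and so neither does $h(x)$. ∎

### 4.2. Level-Set Types Are Determined by the Ancestral Line

The next statement extends [BK, Theorem 7.1(iii) and Corollary 9.7] to Wilson forests.

**Proposition 4.3 (Reduction to Rays).** *Consider a Wilson forest with one-ended components and a level-set-property $A$. There is a measurable isomorphism-invariant map $\Phi$ from rays to $\{0,1\}^{\mathbb Z}$ such that $a(x;F)=\Phi(\operatorname{anc}(x))$ a.s. Moreover, for a.e. $G$ there is a class of **good** rays such that:*

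1. *$\mathrm{LE}(X^x)$ is a.s. good, for every $x$;*
2. *if $\gamma$ is good and $\gamma'$ is a ray with $\gamma'_m=\gamma_{m+j}$ for all large $m$, then $\gamma'$ is good and $\Phi_k(\gamma')=\Phi_{k+j}(\gamma)$ for all $k$.*

*Proof.* For a ray $\gamma$, let $W^\gamma$ be the law of the forest formed by $\gamma$ and a sample of $W_{G\setminus\gamma}$. Use Lemma 2.5 with $U=\{x\}$, and put $\gamma=\operatorname{anc}(x)$. Both $\gamma$ and, by Lemma 3.1, $a(x;F)$ are $\mathcal F_n$-measurable up to null sets. If $E$ depends on finitely many arrows, Lemma 2.3 gives $\mathbb P_G[E\mid\mathcal F_n]\to W^\gamma[E]$.

So the conditional law of $F$ given $(\gamma,a(x;F))$ is $W^\gamma$. It follows that $a(x;F)=\Phi(\gamma)$ a.s., where $\Phi_k(\gamma)=1$ precisely when $W^\gamma[a_k(\gamma_0)=1]=1$.

By update-tolerance, we may shrink $\Omega$ in Lemma 3.1 so that this identity holds at every vertex of every forest in $\Omega$. Call a ray good if it is an ancestral line in such a forest. Part 1 follows. For part 2, let $\gamma$ be an ancestral line of $f\in\Omega$, and overwrite $f$ by the arrows of $\gamma'$. The result is a finite modification of $f$ with ancestral line $\gamma'$, so Lemma 3.1 applies. ∎

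## 5. Step 3: Periodicity in the Presence of Cut Times

A time $t$ is a **cut time** of a sequence if no vertex is visited both at a time $\le t$ and at a time $>t$. In this section, we consider Model A with one-ended components and assume:

**(Cut)** With positive probability, $0$ is a cut time of the two-sided walk.

### 5.1. Typical Lines

By Lemma 2.2, cut times are a.s. unbounded in both directions. Concatenating the loop-erasures of the pieces between consecutive cut times gives a line $\mathrm{LE}(X)$. The same rule defines $\mathrm{LE}(\alpha)$ for a backward walk $\alpha=(\alpha_n)_{n\le0}$.

Call a time *retained* if it is the last visit of $X$ to a vertex of $\mathrm{LE}(X)$. Retained times increase along this line and include all cut times. Let $Q$ be the law of $[G,o;\mathrm{LE}(X)]$ under $\widehat{\mathbb P}$ conditioned on $0$ being retained, with $o$ at index $0$. The first-return map to this event acts on the line as $\theta$. Hence $Q$ is stationary and ergodic. Also, every $\theta$-invariant property of $Q$-probability one holds a.s. for the erasure of the two-sided walk from any vertex.

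Now attach to every vertex infinitely many independent forward and backward walks. Call a line **typical** if, up to shifts of the index, its far left part follows $\mathrm{LE}(\alpha)$ and its far right part follows $\mathrm{LE}(\xi)$, for some backward walk $\alpha$ and forward walk $\xi$ in this family.

**Lemma 5.1.** *A $\theta$-invariant property of $Q$-probability one holds a.s. for all typical lines.*

*Proof.* A *splice* is a sequence $\alpha(-\infty,s]\,\eta\,\xi[t,\infty)$, where $\eta$ is a finite admissible path from $\alpha_s$ to $\xi_t$. For fixed $s,t,\eta$, the Markov property shows that its law is absolutely continuous with respect to that of the two-sided walk from $\eta_0$. There are countably many choices. So, a.s., all splices have cut times unbounded in both directions, and their erasures have the given property. It suffices to show that each typical line $\beta$ is the erasure of a splice.

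Choose cut times $s_0$ of $\alpha$ and $t_0$ of $\xi$ within the parts where $\beta$ follows their erasures, with $\alpha_{s_0}$ preceding $\xi_{t_0}$ on $\beta$. Splice using the part of $\beta$ between these vertices. The resulting sequence $Y$ has cut times further out, at vertices $\alpha_s$ and $\xi_t$ with $s<s_0$ and $t>t_0$.

Splice again, using the part $\eta$ of $\beta$ from $\alpha_s$ to $\xi_t$. All vertices of $\eta$ are visited by $Y$ between these two cut times. So both ends of $\eta$ are cut times of the new splice, whose erasure is therefore $\beta$. ∎

### 5.2. Periods

For typical lines, write $\beta\sim\beta'$ if $\beta_k=\beta'_k$ for all large $k$, or for all large $-k$. Let $\approx$ be the equivalence relation generated by $\sim$. We call $d\ge1$ a **period** if, with positive probability, some typical line satisfies $\beta\approx\theta^d\beta$.

Fix a level-set-property, and put $\Phi(\beta)=\Phi((\beta_k)_{k\ge0})$. The right half of every typical line is a.s. good. So is that of $Q$-a.e. line, because it eventually follows $\mathrm{LE}(X[0,\infty))$. For such lines, Proposition 4.3 gives $\Phi_k(\beta)=\Phi_0(\theta^k\beta)$ for all $k\in\mathbb Z$.

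On $\{0,1\}^{\mathbb Z}$, define the pseudo-metric
$$\rho(u,v)=\limsup_{N\to\infty}\frac1N\,\#\{1\le n\le N:u_{-n}\ne v_{-n}\}.$$

**Theorem 5.2 (Periodicity of Types).** *Almost surely, $\beta\approx\beta'$ implies $\rho(\Phi(\beta),\Phi(\beta'))=0$. If $d$ is a period, then a.s. $\Phi(\beta)$ is $d$-periodic for all typical $\beta$, and $q$ divides $d$.*

*Proof.* Choose $\{0,1\}$-valued functions $\psi_m$, depending only on $G$ and $\beta_0,\dots,\beta_m$, such that $\epsilon_m=Q[\psi_m\ne\Phi_0]\to0$. Put $\Psi^m(\beta)=(\psi_m(\theta^k\beta))_{k\in\mathbb Z}$ and $\delta=Q[\Phi_0\ne\Phi_d]$. By Birkhoff's theorem for $\theta^{-1}$ and Lemma 5.1, a.s. every typical line satisfies
$$\rho(\Phi(\beta),\Psi^m(\beta))=\epsilon_m\ \text{ for all }m,\qquad\rho(\Phi(\beta),\Phi(\theta^d\beta))=\delta.\tag{5.1}$$

If $\beta$ and $\beta'$ agree far to the right, then $\Phi(\beta)=\Phi(\beta')$. If they agree far to the left, then so do $\Psi^m(\beta)$ and $\Psi^m(\beta')$. In that case $\rho(\Phi(\beta),\Phi(\beta'))\le2\epsilon_m$ for every $m$. The triangle inequality now proves the first claim.

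If $d$ is a period, the first claim and (5.1) force $\delta=0$. By stationarity, $\Phi$ is $d$-periodic $Q$-a.s. It is thus periodic on all typical lines, and on $\mathrm{LE}(X[0,\infty))$. Hence $a_0(o)=a_d(o)$ a.s. This holds for every level-set-property, so Proposition 4.1 and Lemma 3.2 give $q\mid d$. ∎

### 5.3. Level-Sets of CMTs

*Proof of Theorem 1.2.* Every admissible path is self-avoiding, so (Cut) holds. If two typical lines satisfy $\beta_0=\beta'_0$, the left half of one and the right half of the other form a typical line. Hence $\beta\approx\beta'$.

For each $x$, choose a typical line $\beta^x$ with $\beta^x_0=x$. Every admissible step $(x,y)$ lies on a typical line, so $\theta\beta^x\approx\beta^y$. Following a closed route of signed length $p$ gives $\theta^p\beta^x\approx\beta^x$. Thus $p$ is a period, and $q\mid p$.

Two $p$-periodic sequences at $\rho$-distance zero are equal. By Theorem 5.2, all typical lines with $\beta_0=x$ have the same $\Phi$. In particular, two independent forward walks from $x$ give the same value a.s. So every level-set-property is a.s. determined by $[G,o]$, and the function $\phi$ of Lemma 3.2 is a factor of $G$ alone. Every admissible step is an arrow with positive probability, so $\phi$ is a cyclic labelling of order $q$.

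Conversely, a cyclic labelling of order $m$ is constant on level-sets and takes each of its $m$ values with positive probability. Hence $m\le q$. ∎

## 6. Level-Sets of the Wired Uniform Spanning Forest

Throughout this section we consider Model C. A bar denotes reversal of a path.

### 6.1. Bridges

A **bridge configuration** consists of the following self-avoiding paths:

- a *bridge* $\eta$ from $x$ to $y$, of length at least 1;
- *left arms* $L_x,L_y$ ending at $x,y$;
- *right arms* $R_x,R_y$ starting at $x,y$.

We require that $L_x,R_x$ meet $\eta$ only at $x$, and $L_y,R_y$ meet it only at $y$. We also require that no vertex outside $\eta$ lies on both a left arm and a right arm. The four paths
$$L_xR_x,\qquad L_x\eta R_y,\qquad L_yR_y,\qquad L_y\bar\eta R_x\tag{6.1}$$
are then self-avoiding. If the arms are finite, the alternating sum of their lengths is $-2|\eta|$.

**Lemma 6.1 (Shortening a Bridge).** *Let $\pi$ be a self-avoiding path that starts at an interior vertex $m$ of $\eta$ and is otherwise disjoint from $\eta$. Suppose that $\pi$ ends at its first vertex on an arm, or is infinite and misses all arms. Then there is a bridge configuration whose bridge is a proper subpath of $\eta$. Each new arm has the far end of an old arm on the same side, except that $\bar\pi$ becomes a left arm when $\pi$ is infinite.*

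*Proof.* By symmetry, assume in the finite case that $\pi$ ends at $z\in L_x$. Take the part of $\eta$ from $m$ to $y$ as the new bridge. Let $L_m$ follow $L_x$ up to $z$ and then follow $\bar\pi$; in the infinite case let $L_m=\bar\pi$. Let $R_m$ follow $\bar\eta$ from $m$ to $x$ and then follow $R_x$. Keep $L_y$ and $R_y$. The disjointness requirements hold because $L_m$ meets $\eta$ only at $m$ and avoids both old right arms. ∎

### 6.2. The Disconnected Case

**Proposition 6.2.** *If $F$ is disconnected with positive probability, then (Cut) holds and $q<\infty$. Under assumption (a), $q$ divides 2, and $q=1$ if $G$ is non-bipartite.*

*Proof.* **Cut times.** The graph is transient. The WUSF is a.s. connected if independent walks from any two distinct vertices intersect a.s. [BLPS, Theorem 9.2]. So, with positive probability, the past and the future of the two-sided walk share only finitely many vertices.

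On this event, let $s\le0$ be the earliest time with $X_s\in X[0,\infty)$, and let $t$ be the last visit to $X_s$. Deleting the stretch between $s$ and $t$ creates a cut time. By the Markov property, the two-sided walk from some vertex has a cut time at $0$ with positive probability. This gives (Cut). Any two independent walks can be spliced, so they intersect finitely often a.s.

**Existence of a period.** A backward and a forward walk from a common vertex contain a typical line in the union of their traces. Let $\beta$ be one such line. An independent walk meets $\beta$ finitely often, so from some vertex the walk avoids $\beta$ with positive probability. Among the infinitely many walks from that vertex, some backward and some forward walk avoid $\beta$. This gives a typical line disjoint from $\beta$.

A shortest path $\eta$ between the two lines gives a bridge configuration in which all four lines (6.1) are typical. Index $L_xR_x$ so that $x$ has index $0$. Go through the list (6.1) and back to its first line, matching the shared arm each time. At the end, $x$ has index $2|\eta|$. Some value of $|\eta|$ occurs with positive probability, so a period exists and $q<\infty$.

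**The period 2.** Assume (a). Let $Y$ be a set of at most two vertices and $C$ a component of $G-Y$. Then $C$ is infinite, while $Y$ has finitely many descendants. So some ancestral line stays in $C$. By transience, the walk from some vertex, and hence from every vertex, of $C$ stays in $C$ with positive probability. Thus, a.s., every vertex of $C$ has a backward walk in our family that stays in $C$.

Suppose that the bridge has interior vertices, and let $C$ be their component in $G-\{x,y\}$. If $C$ meets an arm, it contains a finite path $\pi$ as in Lemma 6.1. Otherwise, the erasure of a backward walk in $C$, truncated at the bridge, supplies an infinite $\pi$. In both cases the bridge shortens and the four lines remain typical. Repeating gives $|\eta|=1$, so $q\mid2$.

**An odd period.** Let $O$ be an odd cycle. We claim that some typical line meets $O$ in at least two vertices. Suppose not. Choose a typical line $\beta$ at minimal distance from $O$, and a shortest path $\eta$ from a vertex $x\in\beta$ to $O$; it may have length zero.

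The connected set $M=(\eta\cup O)\setminus\{x\}$ misses $\beta$. As above, its component in $G-x$ contains a path $\pi$ that meets $M$ only at its starting point $m$, and that either ends on first meeting $\beta$ or supplies a typical left tail disjoint from $\beta$. Reroute one half of $\beta$ through $\pi$ and a path between $m$ and $x$ in $\eta\cup O$. The new typical line is closer to $O$ if $m\in\eta$, and meets $O$ twice otherwise. This contradiction proves the claim.

Replace the part of such a line between its first and last visits to $O$ by either arc of $O$. The two resulting lines have the same tails, and the arcs differ in length by an odd number. So there is an odd period, and $q=1$. ∎

### 6.3. The Quasi-Transitive Case

**Lemma 6.3 (Windows).** *Let $G$ be infinite, locally finite and 3-connected. Put $d=2$ if $G$ is bipartite and $d=1$ otherwise. For every vertex $c$, there is a finite induced subgraph $V_c\supseteq B_1(c)$ with the following property. For all distinct $u,v\in V_c\setminus\{c\}$, the differences of lengths of self-avoiding $u$–$v$ paths in $V_c$ generate a subgroup of $\mathbb Z$ containing $d$.*

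*Proof.* By Menger's theorem, there is a finite set $V'\supseteq B_1(c)$ that contains, for each neighbor $x$ of $c$ and each three other vertices of $B_1(c)$, three paths from $x$ to them that are disjoint except at $x$.

Choose a finite set $V''$ containing $V'$ and its neighbors, so large that for all $x,y\in V'$ the neighbors of $\{x,y\}$ are connected to each other in $V''-\{x,y\}$. Include an odd cycle in $V''$ if there is one. Let $V_c\supseteq V''$ be a finite 2-connected induced subgraph; one can take the vertices of finitely many cycles through a fixed edge. Then $V_c-\{x,y\}$ is connected for all $x,y\in V'$.

By 2-connectivity, $V_c$ contains a self-avoiding $u$–$v$ path through $c$. Let $P$ be a shortest one. Exactly two neighbors $c^-,c^+$ of $c$ lie on $P$, since a third would give a shortcut. Take another neighbor $x$ and three paths in $V'$ from $x$ to $c^-,c,c^+$ as above. Stop each on first meeting $P$, and order them by their endpoints along $P$.

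Let the middle path be the bridge, with endpoint $y\in P$. The two halves of $P$ are $L_y$ and $R_y$. The other two paths, continued along $P$ to $u$ and to $v$, give $L_x$ and $R_x$. This bridge lies in $V'$. So the connectivity of $V_c-\{x,y\}$ lets us apply Lemma 6.1 inside $V_c$ until the bridge is a single edge. By (6.1), the subgroup contains 2.

If $G$ is non-bipartite, Menger's theorem gives disjoint paths in $V_c$ from $u$ and $v$ to the odd cycle. Completing them by its two arcs gives an odd difference. ∎

**Proposition 6.4.** *Under assumption (b), $q$ divides 2, and $q=1$ if $G$ is non-bipartite.*

*Proof.* Fix a typical $G$ and a level-set-property, and let $d$ be as in Lemma 6.3. By Proposition 4.1 and Lemma 3.2, it suffices to show that $B=\{a_0(o)\ne a_d(o)\}$ is $\mathbb P_G$-null.

By quasi-transitivity, we may choose $V_c\subseteq B_r(c)$ with $r$ independent of $c$. Let $N$ bound the sizes of balls of radius $r$. Then each vertex lies in at most $N$ windows, and all degrees are at most $N$.

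**Choosing a window.** Let $\gamma=\operatorname{anc}(o)$. List the vertices $c$ whose windows meet $\gamma$ as $c_1,c_2,\dots$, in order of the first meeting time. Break ties by a fixed enumeration of $G$. Put $E_j=\{c_j\in\gamma,\ o\notin V_{c_j}\}$. The first $n$ vertices of $\gamma$ occur among $c_1,\dots,c_{nN}$, so $\sum_{j\le nN}1_{E_j}\ge n-N$. Therefore
$$\limsup_j\mathbb P_G[B\cap E_j]\ge\mathbb P_G[B]/N.\tag{6.2}$$

**Rerouting.** On $E_j$, let $u$ and $v$ be the first and last vertices of $\gamma$ in $V_{c_j}$. They are distinct from each other and from $c_j$. List the self-avoiding $u$–$v$ paths in this window as $\pi_1,\dots,\pi_M$, allowing repetitions so that $M$ is a constant. Obtain $T_j^iF$ by overwriting $F$ with the arrows of $\pi_i$.

This is a forest, because $\gamma$ avoids the window after $v$. The new ancestral line of $o$ follows $\gamma$ up to $u$, then $\pi_i$, then $\gamma$ from $v$. Since $c_j$ is determined by $\gamma$ up to $u$, the rerouting preserves $c_j$.

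For every event $D$, we claim that
$$\mathbb P_G[E_j,\ T_j^iF\in D]\le N^N\,\mathbb P_G[D].\tag{6.3}$$
Indeed, fix $c_j=c$ and the old and new restrictions $g,g'$ to $V_c$. By (2.1), their contribution is at most
$$\frac{w(g)}{w(g')}\,\mathbb P_G[D,\ c_j=c,\ F|_{V_c}=g'].$$
Now use $w(g')\ge N^{-N}$ and $\sum_gw(g)=1$, and sum over $g'$ and $c$.

**Distant rerouting preserves types.** Fix $L$, and put $Z(F)=(a_k(o;F))_{|k|\le L}$. Choose $Z'$ depending on the arrows in a finite set $S$, with $\mathbb P_G[Z\ne Z']<\epsilon$. The $c_j$ are distinct, so $\mathbb P_G[V_{c_j}\cap S\ne\emptyset]\to0$. By (6.3),
$$\limsup_j\mathbb P_G[E_j,\ Z(T_j^iF)\ne Z(F)]\le(1+N^N)\epsilon .$$
As $\epsilon$ is arbitrary, this limit is zero.

**Conclusion.** Lemma 3.1 shows that the sequence $\big(a_{k+|\pi_i|}(o;T_j^iF)\big)_k$ does not depend on $i$. Suppose that $E_j$ occurs and $Z(T_j^iF)=Z(F)$ for all $i$. Then $a_k(o;F)=a_{k+e}(o;F)$ whenever $e=|\pi_i|-|\pi_{i'}|$ and $|k|,|k+e|\le L$.

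By Lemma 6.3, $d$ is a sum of such differences $e$. Only finitely many sets of differences can occur, so we can choose $L$ in advance to exceed all the partial sums in absolute value. Then $a_0(o;F)=a_d(o;F)$. Hence $\mathbb P_G[B\cap E_j]\to0$, and (6.2) gives $\mathbb P_G[B]=0$. ∎

### 6.4. Proofs of the Main Results for the WUSF

*Proof of Theorem 1.3.* Part 1 is in Proposition 6.2. In part 2, Propositions 6.2 and 6.4 give $q\le2$. A factor proper 2-coloring is constant on level-sets, so its existence forces $q=2$.

Conversely, suppose $q=2$. Then $G$ is bipartite. Let $\phi$ be as in Lemma 3.2. Add to $G$, as a mark, a uniformly chosen proper 2-coloring $\chi$ independent of $F$. The function $\phi-\chi$ is constant on components. By Lemma 2.2 and Proposition 4.1, applied to the marked graph, $\phi=\chi+c(G,\chi)$ a.s. Given $G$, the two sides are independent and equal, hence deterministic. So $\phi$ is a factor proper 2-coloring of $G$. ∎

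*Proof of Corollary 1.4.* The graph has one or infinitely many ends. In either case it has three disjoint rays; for one end, use the fact that a locally finite one-ended transitive graph has infinitely many disjoint rays [Th]. Joining them, we find a vertex from which three otherwise disjoint rays start. By transitivity, this holds at every vertex. So deleting at most two vertices leaves no finite component.

If $G$ is one-ended, it is therefore 3-connected, and (b) holds. Otherwise, $G$ is nonamenable, hence transient, and some finite set separates two infinite parts. This set has finitely many descendants, so each part contains a whole ancestral line. Thus $F$ is disconnected, and (a) holds. Factors on a transitive graph are constant, so $q=1$. ∎

## 7. Examples

**Example 7.1 (Beyond Weak Aperiodicity).** On the free group with generators $s,t$, let $K$ multiply on the right by a uniform element of $\{s,\ t,\ s^2t^{-1}s\}$. Label the steps, and add any ergodic invariant marking. Balance holds with $b\equiv1$.

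Products of steps have no cancellation, and each letter $t^{-1}$ locates one use of the third step. So there is at most one admissible path between two vertices. The kernel is therefore cycle-free and not weakly aperiodic. The ancestral lines from two different out-neighbors of a vertex never meet, so the components are one-ended by Theorem 1.1.

Crossing $s$ twice, $t$ backwards, $s$ once and the third step backwards gives a closed route of signed length 1. By Theorem 1.2, the level-sets are indistinguishable.

**Example 7.2 (Failure for $p=0$).** Let $G=\mathbb Z\times\bigoplus_{\mathbb Z}\mathbb Z/2\mathbb Z$. From $(n,\sigma)$, jump to $(n+1,\sigma)$ or $(n+1,\sigma+\delta_n)$ with equal probabilities. These steps form an oriented Cayley graph of the lamplighter group. Take i.i.d. fair bits $(\omega_n)$, and give $(n,\sigma)$ the mark $\omega_{n-1}+\sigma_{n-1}$. The marking is invariant and ergodic.

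Descendants form critical Galton–Watson trees. So this is Model B, with $b\equiv1$ and $p=0$. Every step increases the height $n$ by one.

The subgroup $\bigoplus\mathbb Z/2\mathbb Z$ preserves each layer of constant height. It acts ergodically on $\omega$ and is mixing on the independent jumps. Thus the layers are indistinguishable. A cyclic labelling is constant on layers, so there is none of order at least 2.

However, the ancestral line of $(n,\sigma)$ never changes the coordinate $\sigma_{n-1}$. So the mark is constant on level-sets, and both marks occur in every layer. The level-sets are distinguishable, even within one layer.

**Example 7.3 (Non-Bipartiteness Is Not Enough for the WUSF).** Subdivide each edge of the 3-regular tree into a path of length $\ell\ge2$, and attach a triangle at each original vertex. This graph is unimodular, transient and non-bipartite. An ancestral line eventually visits original vertices exactly at the times in one residue class modulo $\ell$. This residue is a tail function of the line and takes all $\ell$ values. Hence $q\ge\ell$, and the loop-erased walk is not tail trivial.

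The disconnectedness assumption in Theorem 1.3(1) cannot be replaced by transience. Take the binary canopy tree, whose root lies in layer $j\ge0$ with probability $2^{-j-1}$. Replace each edge between layers $j$ and $j+1$ by $(j+1)^2$ parallel paths of length two, and attach a triangle at each leaf.

The expected number of added edges per vertex is finite. So, after the usual rerooting, the graph is unimodular with finite expected degree. It is transient because $\sum_j(j+1)^{-2}<\infty$. For all large $j$, an ancestral line visits layer $j$ at time $2j+k$, where $k$ does not depend on $j$. The number $k$ is constant on level-sets and takes infinitely many values. Thus $q=\infty$.

## 8. Problems

Our results leave the following cases open. They also do not address the Bernoulli and Poisson models of [BK, Section 10].

**Problem 8.1.** In Model B with $p=0$, is there a usable criterion for $q=1$? By Example 7.2, it must involve more than cyclic labellings.

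**Problem 8.2.** What is $q$ for the WUSF on the infinite cluster of supercritical percolation in $\mathbb Z^2$ or $\mathbb Z^3$? Neither (a) nor (b) applies there.
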